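\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,amscd}
\usepackage[top=30truemm,bottom=30truemm,left=25truemm,right=25truemm]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}

\DeclareMathOperator{\Homo}{H}
\DeclareMathOperator{\tr}{tr}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\ii}{\sqrt{-1}}

\begin{document}

\title{The class of the diagonal and cohomology intersection numbers
of hypergeometric integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Matsubara-Heo and Takayama which
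characterizes the cohomology intersection matrix, up to a constant, as the
rational solution of the secondary equation. The proof writes the inverse of this
matrix as the coefficient matrix of one closed algebraic differential form, which
represents the diagonal.
\end{abstract}

\section{Introduction}

Intersection numbers of twisted cocycles entered the theory of hypergeometric
functions through the quadratic relations of Cho and Matsumoto \cite{CM}, and were
at first evaluated by residues (\cite{CM}, \cite{Matsumoto}). Matsubara-Heo and
Takayama replaced the residues by a differential equation. They proved that, for an
irreducible Gauss-Manin connection satisfying the regularization condition, the
intersection matrix $I_{ch}$ spans the space of rational solutions of a regular
Pfaffian system, the secondary equation (\cite[Theorem 2.1]{MT}). This theorem
underlies their algorithm for GKZ systems and is also used for Feynman integrals,
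see, e.g., \cite{BGPWWX}.

The proof in \cite{MT}, the only one we know in this generality, is transcendental
at three places. The differential equation is derived from twisted homology, period
matrices and the twisted period relation. Rationality is derived from a normal
crossing compactification of the base, Deligne's growth estimate and GAGA.
Uniqueness is derived from the monodromy representation, whose irreducibility comes
from the Riemann-Hilbert correspondence.

None of these steps is needed. For a family $X\to U$ of affine $n$-folds, Cauchy's
formula shows that the diagonal of $X\times_UX$ is represented by a closed algebraic
form. If $J$ is the coefficient matrix of this form, Fubini's theorem gives
\[
I_{ch}=(-2\pi\ii)^n\;{}^tJ^{-1}.
\]
Thus $I_{ch}$ is rational because the form is algebraic, and it satisfies the
secondary equation because the form is closed. Uniqueness is then linear algebra
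over the field of rational functions. What we keep from the general theory is the
setting in which the theorem is stated, recalled as (a) and (b) in \S2. The
regularity of the secondary equation is immediate from (a), here as in \cite{MT}.
The comparison isomorphisms (b) serve to define $I_{ch}$ one fiber at a time and
say nothing about its dependence on the base point.

The ingredients are classical. That the diagonal of a compact manifold inverts its
intersection form goes back to Lefschetz (see \cite[\S11]{BT}). The same principle
holds for dg algebras (\cite{Shklyarov}) and is applied to higher residue pairings
in \cite{KK}. Lemma \ref{lem:form} is Grothendieck's construction of the cycle class
in the form given by Bloch \cite{Bloch}, with coefficients added, and the uniqueness
argument is the usual proof of Schur's lemma. A different algebraic description of
the intersection pairing is found in \cite[\S2.1]{MH} and \cite[\S4.3]{MTelen}. It
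uses duality on a normal crossing compactification, under conditions on the
exponents along the boundary.

The theorem and its proof occupy \S2. In \S3, which is not needed for the proof, we
read off the field of definition of $I_{ch}$ and test the formula above on Gauss'
hypergeometric integral.

\section{Statement and the proof}

Let $f:X\to Y$ be an affine, generically smooth morphism of smooth quasi-projective
complex varieties, and put $n=\dim X-\dim Y$. Let $M=(E,\nabla)$ be a regular
integrable connection on $X$ and $M^\vee=(E^\vee,\nabla^\vee)$ its dual. We set
$N=\int_f^0M$ and $N^\vee=\int_f^0M^\vee$ in the notation of \cite{HTT}. Throughout
the paper we assume the \emph{regularization condition}: the canonical morphism
$\int_{f!}M\to\int_fM$ is an isomorphism. It identifies $N^\vee$ with the holonomic
dual $\mathbb{D}N$, which is the name used in \cite{MT}.

The theorem is stated on a dense Zariski open set $U\subset Y$ over which $f$ is
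smooth and the following standard facts hold, both for $M$ and for $M^\vee$.
\begin{enumerate}
\item[(a)] On $U$, the module $N$ is $\OO_U$-free of finite rank and its connection
$\nabla^{GM}$ is regular (\cite[Theorem 6.1.5]{HTT}), that is, its solutions have at
most polynomial growth (\cite[II, Th\'eor\`eme 4.1]{Deligne}). Over an affine open
subset of $U$, it consists of the $E$-valued relative $n$-forms modulo exact ones,
and a vector field $v$ acts by the Lie derivative
$\nabla\iota_{\tilde v}+\iota_{\tilde v}\nabla$ along any lift $\tilde v$ of $v$
(cf.\ \cite{KO}).
\item[(b)] For $y\in U$ and $X_y=f^{-1}(y)$, the natural maps
\[
N\otimes_{\OO_U}\C(y)\longrightarrow\Homo^n(X_y^{an};E^\nabla)
\longleftarrow\Homo^n_c(X_y^{an};E^\nabla)
\]
are bijective, where $E^\nabla$ is the local system of flat sections. For the first
map this is the comparison theorem on $X_y$ (\cite[II, \S6]{Deligne}). For the
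second it is the regularization condition read at a general point
(\cite[Theorem 7.1.1]{HTT}, \cite[Corollaire 5.1]{Verdier}).
\end{enumerate}

Take bases $\{\phi_i\}_{i=1}^r$ of $N$ and $\{\psi_i\}_{i=1}^r$ of $N^\vee$ on $U$.
By (b), their restrictions to $X_y$ are cohomologous to closed smooth forms
$\phi_i^c$, $\psi_i^c$ with compact support. The \emph{cohomology intersection
matrix} $I_{ch}(y)$ has the entries
\begin{equation}\label{eq:def}
\langle\phi_i,\psi_j\rangle_{ch}=\int_{X_y}\phi_i\wedge\psi_j^c
=\int_{X_y}\phi_i^c\wedge\psi_j^c=\int_{X_y}\phi_i^c\wedge\psi_j .
\end{equation}
Here $E$ is contracted with $E^\vee$, and the integrals agree by Stokes' theorem.
The matrix $I_{ch}(y)$ is invertible by (b) and Poincar\'e duality. Define
$\Omega=(\omega_{ij})$ by $\nabla^{GM}\phi_j=\sum_i\omega_{ij}\phi_i$, and define
$\Omega^\vee$ in the same way from the $\psi_j$. The \emph{secondary equation} for
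an $r\times r$ matrix $I$ is
\begin{equation}\label{eq:secondary}
dI={}^t\Omega I+I\Omega^\vee .
\end{equation}

\begin{thm}[{\cite[Theorem 2.1]{MT}}]\label{thm:main}
Assume the regularization condition and let $N$ be irreducible.
\begin{enumerate}
\item[\rm(i)] The equation \eqref{eq:secondary} is regular: its analytic solutions
grow at most polynomially along every singularity.
\item[\rm(ii)] Its rational solutions are exactly the constant multiples of $I_{ch}$.
\end{enumerate}
\end{thm}

We use irreducibility only in the following form: the $\C(Y)$-vector space of
rational sections of $N$ has no $\nabla^{GM}$-stable subspace other than $0$ and
itself. The sections of $N$ lying in a stable subspace form a
$\mathcal{D}$-submodule, so this holds whether irreducibility refers to the
$\mathcal{D}_Y$-module, to the connection on $U$, or to its monodromy.

We begin with a lemma on cycle classes. Let $Z$ be a smooth affine variety, possibly
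disconnected, and $\Delta\subset Z$ a smooth closed subvariety of codimension $n$.
Let $(F,\nabla)$ be an algebraic integrable connection on $Z$ and $s$ a flat
algebraic section of $F|_\Delta$. We write $s[\Delta]$ for the image of $s$ under
\begin{equation}\label{eq:thom}
\Homo^0(\Delta^{an};F^\nabla)\simeq\Homo^{2n}_\Delta(Z^{an};F^\nabla)
\longrightarrow\Homo^{2n}(Z^{an};F^\nabla),
\end{equation}
where the first map is the Thom isomorphism. This class is represented by a Thom
form times the flat extension of $s$ to a tubular neighbourhood. Hence, as for
constant coefficients (\cite[\S6]{BT}), it is compatible with restriction to
submanifolds transversal to $\Delta$, and
\begin{equation}\label{eq:dual}
\int_Zs[\Delta]\wedge\eta=\int_\Delta\langle s,\eta\rangle
\end{equation}
for every closed $F^\vee$-valued smooth form $\eta$ with compact support.

\begin{lem}\label{lem:form}
The class $(2\pi\ii)^n s[\Delta]$ is represented by an algebraic $F$-valued
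$2n$-form $\Theta$ on $Z$ with $\nabla\Theta=0$.
\end{lem}

\begin{proof}
We use the local cohomology of a regular sequence (\cite[\S\S2--3]{LC},
\cite[III, \S7]{RD}). For a vector bundle $G$, the sheaf $\mathcal{H}^q_\Delta(G)$
vanishes unless $q=n$. Where $t_1,\dots,t_n$ generate the ideal of $\Delta$, the
\v{C}ech complex identifies $\mathcal{H}^n_\Delta(G)$ with $G[1/t_1\cdots t_n]$
modulo the fractions whose denominator omits some $t_i$. For other generators
$t'=Tt$, one has $[g/t_1\cdots t_n]=[g\det T/t'_1\cdots t'_n]$.

Put $A^p=\Omega_Z^p\otimes F$. Extend $s$ locally to a section $\tilde s$ of $F$ and
set
\[
\theta=\left[\tilde s\,\frac{dt_1\wedge\dots\wedge dt_n}{t_1\cdots t_n}\right]
\in\mathcal{H}^n_\Delta(A^n).
\]
Such a fraction depends only on its numerator modulo the ideal $(t)$, and
$dt'_1\wedge\dots\wedge dt'_n\equiv\det T\,dt_1\wedge\dots\wedge dt_n$ modulo $(t)$.
So $\theta$ is independent of $\tilde s$ and $t$, and is a global section. Since $s$
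is flat, $\nabla\tilde s$ lies in $\sum_i(t_iA^1+dt_i\,A^0)$, whence
$\nabla\theta=0$. As $\mathcal{H}^q_\Delta(A^p)=0$ for $q\neq n$, the closed global
sections of $\mathcal{H}^n_\Delta(A^n)$ form the group
$\HH^{2n}_\Delta(Z,A^{\geq n})$, where $A^{\geq n}$ is the subcomplex
$A^n\to A^{n+1}\to\cdots$ of $A^\bullet$. We follow $\theta$ around the commutative
square
\[
\begin{CD}
\HH^{2n}_\Delta(Z,A^{\geq n}) @>>> \HH^{2n}(Z,A^\bullet)\\
@VVV @VVV\\
\Homo^{2n}_\Delta(Z^{an};F^\nabla) @>>> \Homo^{2n}(Z^{an};F^\nabla),
\end{CD}
\]
whose vertical maps regard algebraic forms as holomorphic ones.

Since $Z$ is affine, the image of $\theta$ at the upper right is represented by a
closed global algebraic form. Its image at the lower left is, by \eqref{eq:thom}, a
flat section on $\Delta$. The value of this section at $p\in\Delta$ is obtained by
restricting to a small polydisc $D$ transversal to $\Delta$ at $p$, with coordinates
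$t_1,\dots,t_n$. Trivialize $F|_D$ by flat sections. On $D$ the truncated complex has
the single term $\Omega^n_D\otimes F_p$, and the map
$\Homo^n_{\{p\}}(D,\Omega_D^n)\to\Homo^{2n}_{\{p\}}(D;\C)=\C$ is integration over a
torus $|t_1|=\dots=|t_n|=\varepsilon$, up to a sign depending only on $n$
(\cite[Chapter 5, \S1]{GH}). By Cauchy's formula the value is
$\pm(2\pi\ii)^ns(p)$. So the form above, or its negative, is the required $\Theta$.
\end{proof}

The next proposition does not use irreducibility.

\begin{prop}\label{prop:inverse}
The matrix $I_{ch}$ has entries in $\OO(U)$ and satisfies \eqref{eq:secondary}.
\end{prop}

\begin{proof}
The statement is local, so let $U$ be affine and replace $X$ by $f^{-1}(U)$. Let
$\Theta$ be the form given by Lemma \ref{lem:form} for
\[
Z=X\times_UX,\qquad \Delta=\text{the diagonal},\qquad
F=p_1^*M\otimes p_2^*M^\vee,\qquad s=\mathrm{id}_E ,
\]
where $p_1,p_2$ are the projections. Write
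$\phi\boxtimes\psi=p_1^*\phi\wedge p_2^*\psi$. The complex of global $F$-valued
relative forms on $Z/U$ is the tensor product over $\OO(U)$ of the corresponding
complexes for $M$ and $M^\vee$. By right exactness, its top cohomology is
$N\otimes N^\vee$. Hence, modulo exact relative forms,
\begin{equation}\label{eq:J}
\Theta\equiv\sum_{i,j}J_{ij}\,\phi_i\boxtimes\psi_j,\qquad J_{ij}\in\OO(U).
\end{equation}

Fix $y\in U$. Since $f$ is smooth, the fiber $X_y\times X_y$ is transversal to
$\Delta$. We apply \eqref{eq:dual} on this fiber to $\eta=\psi_l^c\boxtimes\phi_k^c$
and use Fubini's theorem:
\[
(2\pi\ii)^n\int_{X_y}\psi_l^c\wedge\phi_k^c
=\int_{X_y\times X_y}\Theta\wedge\eta
=\sum_{i,j}J_{ij}(y)\int_{X_y}\phi_i\wedge\psi_l^c\int_{X_y}\phi_k^c\wedge\psi_j .
\]
By \eqref{eq:def}, this says $(-2\pi\ii)^nI_{ch}=I_{ch}\,{}^tJ\,I_{ch}$ at $y$. As
$I_{ch}(y)$ is invertible, so is $J(y)$, and
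\begin{equation}\label{eq:inverse}
I_{ch}=(-2\pi\ii)^n\;{}^tJ^{-1}
\end{equation}
at every point of $U$. This proves the first assertion.

Let $v$ be a vector field on $U$. It has a lift $\tilde v$ to $X$, since $f$ is
smooth and $X$ is affine, and $w=(\tilde v,\tilde v)$ is a lift to $Z$. By (a) and
the Leibniz rule, the Lie derivative $\nabla\iota_w+\iota_w\nabla$ induces on
$N\otimes N^\vee$ the action of $v$ through the tensor product connection. It sends
the closed form $\Theta$ to the exact form $\nabla\iota_w\Theta$. So the section
\eqref{eq:J} is flat, that is, $dJ+\Omega J+J\,{}^t\Omega^\vee=0$. Therefore
$d(J^{-1})=J^{-1}\Omega+{}^t\Omega^\vee J^{-1}$, and transposing shows that $I_{ch}$
satisfies \eqref{eq:secondary}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
(i) Let $P$ and $P^\vee$ be local fundamental solution matrices of $N$ and $N^\vee$,
so that $dP={}^t\Omega P$ and $dP^\vee={}^t\Omega^\vee P^\vee$. The local solutions
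of \eqref{eq:secondary} are the matrices $PC\,{}^tP^\vee$ with $C$ constant. They
grow at most polynomially by (a).

(ii) We may assume $r>0$. By Proposition \ref{prop:inverse}, $I_{ch}$ is a rational
solution. Let $I$ be another one. Choose $y\in U$ outside its poles and an eigenvalue
$c$ of $I(y)I_{ch}(y)^{-1}$. Then $S=I-cI_{ch}$ is a rational solution with
$\det S(y)=0$. Liouville's formula $d\det S=\tr(\Omega+\Omega^\vee)\det S$ shows that
$\det S$ vanishes identically. Thus
\[
V=\{a\in\C(Y)^r\mid {}^taS=0\}
\]
is not zero. For $a\in V$, the equation \eqref{eq:secondary} gives
\[
{}^t(da+\Omega a)\,S=d({}^taS)-{}^taS\,\Omega^\vee=0,
\]
so $V$ is stable under $\nabla^{GM}=d+\Omega$. By irreducibility $V=\C(Y)^r$. Hence
$S=0$ and $I=cI_{ch}$.
\end{proof}

\section{Euler integral representations and the diagonal form}

The formula \eqref{eq:inverse} also fixes the constant which the secondary equation
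leaves open. This has the following consequence.

\begin{cor}\label{cor:field}
If $f$, $M$, $U$ and the two bases are defined over a subfield $K\subset\C$, then
the entries of $(2\pi\ii)^{-n}I_{ch}$ are rational functions defined over $K$.
\end{cor}

\begin{proof}
The section $\theta$, its image in $\HH^{2n}(Z,A^\bullet)$ and the expansion
\eqref{eq:J} can be formed over $K$, and they commute with extension of scalars. So
$J$ is defined over $K$, and we apply \eqref{eq:inverse}.
\end{proof}

For an Euler integral $\int h_1^{-\gamma_1}\cdots h_k^{-\gamma_k}x^c\frac{dx}{x}$,
where the coefficients of the Laurent polynomials $h_l$ are the coordinates of $Y$,
one can take $K=\Q(\gamma,c)$. This recovers \cite[Theorem 3.5]{MT} without a
unimodular triangulation. For results of this kind obtained by other methods, see
\cite{GM} and \cite[\S2.1]{MH}.

\begin{exa}
Let $\Phi=x^c(1+x)^{-\gamma_1}(1+zx)^{-\gamma_2}$ with
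$c,\gamma_1,\gamma_2,\gamma_1+\gamma_2-c\notin\Z$ and $z\neq0,1$, and let
$\nabla=d+d\log\Phi\wedge$. The diagonal has the global equation $t=x-x'$. Since
$d(dt/t)=2\pi\ii\,[\Delta]$ as currents, we can take for $\Theta$ the form
$-\nabla(dt/t)$, which has no pole along $\Delta$. Put $u=\partial_x\log\Phi$ and
\[
\lambda_0=\frac{dx}{x},\qquad\lambda_1=\frac{dx}{1+x},\qquad
\lambda_2=\frac{z\,dx}{1+zx}.
\]
On a fiber we obtain
\[
\Theta=\frac{u(x)-u(x')}{x-x'}\,dx\wedge dx'
=-c\,\lambda_0\boxtimes\lambda_0+\gamma_1\lambda_1\boxtimes\lambda_1
+\gamma_2\lambda_2\boxtimes\lambda_2 .
\]
Kernels of this type occur in the classical theorems of Abel, Jacobi and Fuchs on
the exchange of argument and parameter. Take the bases obtained by applying $1$ and
$z\partial_z$ to $\frac{dx}{x}$, namely $\phi_1=\psi_1=\lambda_0$,
$\phi_2=-\gamma_2\lambda_2$ and $\psi_2=\gamma_2\lambda_2$. As $u\,dx$ is exact for
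both connections, $\gamma_1\lambda_1$ equals $c\phi_1+\phi_2$ in $N$ and
$c\psi_1-\psi_2$ in $N^\vee$. Hence \eqref{eq:J} and \eqref{eq:inverse} give
\[
J=\frac1{\gamma_1}\begin{pmatrix}c(c-\gamma_1)&-c\\[2pt]
c&-\frac{\gamma_1+\gamma_2}{\gamma_2}\end{pmatrix},\qquad
I_{ch}=\frac{2\pi\ii}{\gamma_1+\gamma_2-c}
\begin{pmatrix}\frac{\gamma_1+\gamma_2}{c}&\gamma_2\\[2pt]
-\gamma_2&\gamma_2(\gamma_1-c)\end{pmatrix}.
\]
This agrees, constant included, with the matrix found in \cite[Example 3.3]{MT} from
the secondary equation and a quadratic relation of hypergeometric series.
\end{exa}

\end{document}
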